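\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\hofib}{hof}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\conn}{Conn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\KR}{KR}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\wt}{\widetilde}

\begin{document}
\begin{center}\LARGE Equivariant functors with zero derivative\\ and Real algebraic $K$-theory
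\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textsc{Abstract}. We characterize the analytic functors from $G$-spaces to $G$-spectra whose $G$-differentials vanish, for a finite group $G$. They are exactly the functors whose geometric $H$-fixed points depend locally only on the fixed points of the proper subgroups of $H$, for every $H\leq G$. Such functors need not be locally constant: Dotto's theorem to that effect fails for every non-trivial $G$. We replace it with necessary and sufficient conditions for local constancy, which apply to non-split maps and require no preservation of connectivity. As an example, we show that the failure already occurs for the Real algebraic $K$-theory of split square zero extensions of $\Z$.
\end{quote}

\section*{Introduction}

A basic result of Goodwillie's calculus says that an analytic functor with vanishing derivatives is locally constant, that is, it inverts all sufficiently connected maps \cite[\S5]{calcII}. This principle leads from the computation of stable $K$-theory in \cite{DM} to McCarthy's comparison of relative $K$-theory and topological cyclic homology \cite{McCarthy}. In \cite{Dotto}, Dotto developed a version of calculus for a finite group $G$, based on Blumberg's notion of linearity \cite{Blumberg} and aimed at the Real algebraic $K$-theory of Hesselholt and Madsen \cite{HM}.

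Let $F$ be a homotopy functor from finite pointed $G$-spaces to $G$-spectra. For a $G$-space $W$ over $B$ write $\wt F_B(W)$ for the fiber of $F(W)\to F(B)$. The $G$-differential of $F$ at $B$ is defined on retractive spaces by
\[D_BF(W)=\hocolim_n\Omega^{nV}\wt F_B(S^{nV}\wedge_BW),\]
where $V$ is the regular representation. Theorem B of \cite{Dotto} concerns a $G$-$\rho$-analytic functor which is relatively additive, preserves connectivity and has trivial derivatives. It asserts that such a functor sends $(\rho+1)$-connected split surjections to $G$-equivalences. In this paper we determine exactly what the vanishing of $D_BF$ implies.

The answer resembles calculus in characteristic $p$, where $f'=0$ says that $f$ is a function of $x^p$. The part of $x^p$ is played by the norm. Let $\cP$ be the family of proper subgroups of $G\neq1$, and consider
\[N(X)=\Sigma^\infty\big(\wt E\cP\wedge X^{\wedge G}\big).\]
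Its geometric $G$-fixed points are the suspension spectrum of the \emph{underlying} space of $X$. Smashing $X$ with $S^{nV}$ raises their connectivity by $n|G|$, while $\Omega^{nV}$ lowers it only by $n$. So all the $G$-differentials of $N$ vanish, although $N(S^m)$ is never contractible. Proposition \ref{norm} checks that $N$ satisfies every hypothesis of \cite[Theorem B]{Dotto}. That theorem is therefore false for every non-trivial group, and Remark \ref{error} locates the gap in its proof.

Our main result shows that dependence on the fixed points of smaller subgroups is the only thing that the $G$-differential misses. We call $F$ \emph{weakly $\rho$-analytic} if it satisfies the estimates on cubes in Dotto's definition of analyticity; his additivity condition is not required. A map $f$ is $(\rho+1)$-connected if $f^K$ is $(\rho(K)+1)$-connected for all $K\leq G$, and $\Phi^H$ denotes geometric fixed points. The following is proved in Section \ref{geom}.

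\begin{thmA}
Let $F$ be weakly $\rho$-analytic and let $H\leq G$. The following are equivalent.
\begin{enumerate}[label=\arabic*)]
\item $\Phi^HD_BF(W)$ is contractible for all $B$ and $W$.
\item Let $X_0\to X_1\to\dots\to B$ be any sequence of finite pointed $G$-spaces such that the maps $f_n\colon X_n\to B$ are $(\rho+1)$-connected, and such that $\conn f_n^K\to\infty$ for every proper subgroup $K$ of $H$. Then
\[\hocolim_n\Phi^HF(X_n)\longrightarrow\Phi^HF(B)\]
is an equivalence.
\end{enumerate}
In particular, suppose that all the $G$-differentials of $F$ vanish and that $f$ is $(\rho+1)$-connected. Then $F(f)$ is a non-equivariant equivalence, and it is an $H$-equivalence whenever $f^K$ is an equivalence for all $K\lneq H$.
\end{thmA}

To force local constancy one must also differentiate in the direction of each orbit. For $K\leq G$ and a vertex $b\in B^K$, attach $G/K\times S^m$ to $B$ along the orbit of $b$, and define the \emph{partial derivative}
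\[\partial_KF(B,b)=\hocolim_m\Omega^m\wt F_B\big(B\cup_{G/K}(G/K\times S^m)\big).\]
The following is proved in Section \ref{constant}.

\begin{thmB}
For a weakly $\rho$-analytic functor $F$ the following are equivalent.
\begin{enumerate}[label=\arabic*)]
\item $F$ sends every $(\rho+1)$-connected map, split or not, to a $G$-equivalence.
\item All the partial derivatives $\partial_KF(B,b)$ are $G$-contractible.
\item All the $G$-differentials of $F$ vanish, and for every $B$, every retractive $W$ and every finite $G$-set $J$, the connectivity of
\[\wt F_B(J_+\wedge_B\Sigma_B^mW)\longrightarrow\prod_J\wt F_B(\Sigma^m_BW)\]
exceeds $m$ by an amount that tends to infinity with $m$.
\end{enumerate}
\end{thmB}

Relative additivity makes the map in 3) at least $(m-c)$-connected for a constant $c$. So the hypothesis of \cite{Dotto} lies exactly at the threshold: it does not suffice, but any gain that tends to infinity does.

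The distinction matters for the main example of \cite{Dotto}. The following is proved in Section \ref{real}.

\begin{thmC}
Let $A$ be a commutative ring with the trivial antistructure which admits a ring map to $\Ft$, for example $A=\Z$. Let $M=A\oplus A$, with the involution that exchanges the summands. The functor
\[F(X)=\wt E\Z/2\wedge\wt{\KR}\big(A\ltimes M(X)\big)\]
satisfies all the hypotheses of \cite[Theorem B]{Dotto}, and all its $\Z/2$-differentials vanish. However, $\pi^{\Z/2}_{k+1}F(S^k)\neq0$ for every $k\geq0$.
\end{thmC}

Thus agreement of the $\Z/2$-differentials is not enough to identify Real $K$-theory with another analytic theory. Corollary \ref{compare} says what is enough.

For the trivial group, Theorems A and B reduce to Goodwillie's theorem. His device of repeating an initial map of a cube, also used in \cite{Dotto}, underlies our Proposition \ref{bootstrap}, and the equivalence of 1) and 2) in Theorem B is a direct adaptation of his argument. What is new is a form of the argument relative to a family of subgroups, and its connection with $D_BF$. The formula for the geometric fixed points of a norm is standard \cite{HHR}. Indexed smash powers are studied in Dotto's later work \cite{Higher}, whose convergence theorem concerns functors that commute with fixed points. The invariant used for Theorem C was suggested by the role of Wu classes in Weiss's work on $L$-theory \cite{Weiss}, and by the description of normal $L$-theory announced by Harpaz, Nikolaus and Shah (see \cite[\S4.5]{CDH}). Neither is used in the proof. Statements and numbers quoted from \cite{Dotto} refer to its arXiv version.

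\section{Preliminaries on analytic functors}

\subsection{Conventions about $G$-spaces and $G$-spectra}\label{conventions}

Throughout, $G$ is a finite group, and the arguments of our functors are finite pointed simplicial $G$-sets, which we call $G$-spaces. Pushouts and fibers are meant in the homotopical sense.

Homotopy functors are those of \cite[1.2.1]{Dotto}. Such a functor $F$ is enriched, and it comes from a functor on pointed simplicial sets with values in $G$-spectra by taking the diagonal action. The same recipe defines $F$ on $H$-spaces for every $H\leq G$, and it is required to preserve $H$-equivalences. In particular $\Phi^HF$ is a homotopy invariant functor of finite pointed $H$-spaces.

The equivalences of $G$-spectra are the $\pi_*$-isomorphisms. A spectrum is $c$-connective if its homotopy groups vanish below degree $c$. We use the following standard facts. The functors $\Phi^H$ preserve fibers and homotopy colimits, and they jointly detect equivalences. If $\pi_i^KZ=0$ for all $i<c$ and $K\leq H$, then $\Phi^HZ$ is $c$-connective. If $Z$ is contractible at all proper subgroups, then $\pi_*^GZ=\pi_*\Phi^GZ$. Finally
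\[\Phi^H\Sigma^\infty X\simeq\Sigma^\infty X^H,\qquad \Phi^H\Omega^VZ\simeq\Omega^{|G/H|}\Phi^HZ,\qquad\Phi^H\prod_JZ\simeq\prod_{J^H}\Phi^HZ.\]

For a retractive $G$-space $p\colon W\to B$ and a pointed $G$-space $P$, let $P\wedge_BW$ be the fiberwise smash product. For any map $Y\to B$ let $\Sigma_BY=B\cup_YB$. This is retractive over $B$, by the fold map and the first inclusion, and it is $S^1\wedge_BY$ if $Y$ is retractive. The following hold on each fixed point space.
\begin{enumerate}[label=(C\arabic*)]
\item A cobase change of a $k$-connected map is $k$-connected.
\item If $Y\to B$ is $k$-connected, then $\Sigma_BY\to B$ is $(k+1)$-connected.
\item If $p$ is $k$-connected and $P$ is $(r-1)$-connected, where $r\geq0$, then $P\wedge_BW\to B$ is $(k+r)$-connected.
\end{enumerate}

A \emph{family} $\cF$ is a possibly empty set of subgroups closed under conjugation and passage to subgroups. Let $E^j$ be the $j$-fold join of the $G$-set $\coprod_{K\in\cF}G/K$, and let $\wt E^j$ be the cofiber of $E^j_+\to S^0$. The space $(E^j)^K$ is empty for $K\notin\cF$ and $(j-2)$-connected for $K\in\cF$. Hence the colimits over $j$ are the usual spaces $E\cF$ and $\wt E\cF$.

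Fix a conjugation invariant function $\rho\colon\{K\leq G\}\to\Z$. For a $G$-map $e$ put
\[|e|_\cF=\min_{K\in\cF}\big(\conn e^K-\rho(K)\big),\]
which is $\infty$ if $\cF$ is empty. We write $|e|$ for the minimum over all subgroups, so that $|e|\leq|e|_\cF$. We call $e$ \emph{admissible} if it is $(\rho+1)$-connected, that is if $|e|\geq1$. For a retractive space $W$, the numbers $|W|$ and $|W|_\cF$ refer to its projection. The projection $E^j_+\wedge_BW\to B$ is an equivalence on $K$-fixed points for $K\notin\cF$, so (C3) gives
\begin{equation}\label{key}
|E^j_+\wedge_BW|_\cF\ \geq\ |E^j_+\wedge_BW|\ \geq\ |W|_\cF.
\end{equation}

\subsection{Analytic functors and their two differentials}

An \emph{admissible cube} is a strongly cocartesian cube of $G$-spaces whose initial maps are admissible. We denote total fibers by $\tfib$.

\begin{defn}\label{weak}
A homotopy functor $F$ is \emph{weakly $\rho$-analytic} if there is a function $q\colon\{K\leq G\}\to\Z$ with the following property. For every $n\geq1$ and every admissible $(n+1)$-cube $\chi$ with initial maps $e_0,\dots,e_n$, the group $\pi^H_i\tfib F(\chi)$ vanishes for
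\[i<\sum_{l=0}^n\min_{K\leq H}\Big(\conn e_l^K-\rho(K)+\frac{q(K)}{n+1}\Big).\]
A homotopy invariant functor $T$ from $G$-spaces to non-equivariant spectra is \emph{$\rho$-analytic with constant $q\in\Z$} if $\tfib T(\chi)$ is $(q+\sum_l|e_l|)$-connective for the same cubes.
\end{defn}

The first condition is $E_n^G(\rho-\frac q{n+1},\rho+1)$ of \cite[2.2.1]{Dotto}. It implies that each $\Phi^HF$ is $\rho$-analytic with constant $\min_Kq(K)$.

We recall the other conditions of \cite{Dotto}. The functor $F$ is \emph{relatively additive} if for each $B$ there is a function $v_B$ such that, for all finite $G$-sets $J$ and all sufficiently connected $p\colon W\to B$, the canonical map
\begin{equation}\label{wirth}
\wt F_B(J_+\wedge_BW)\longrightarrow\prod_J\wt F_B(W)
\end{equation}
has connectivity at least $\min\{2\conn p^H,\min_{K\lneq H}\conn p^K\}-v_B(H)$ at $H$. It is \emph{$G$-$\rho$-analytic} if it is weakly $\rho$-analytic and this estimate holds for $B=*$ and admissible $p$. It \emph{preserves connectivity} if, for admissible $p\colon X\to*$, the connectivity of $\wt F_*(X)$ at $H$ is at least $\min_{K\leq H}\conn p^K$ minus a constant.

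We compare $D_BF$ with the ordinary differential
\[d_BT(Y)=\hocolim_m\Omega^m\wt T_B(\Sigma_B^mY),\]
defined for any map $Y\to B$, and in the same way for $F$. The map $\wt T_B(Y)\to\Omega\wt T_B(\Sigma_BY)$ comes from the pushout square defining $\Sigma_BY$, and its fiber is the total fiber of $T$ on that square. For retractive $Y$ it is adjoint to the assembly map of the circle \cite[1.2.4]{Dotto}. By construction $d_BT(Y)\simeq\Omega d_BT(\Sigma_BY)$ and $\Phi^Hd_BF\simeq d_B(\Phi^HF)$.

\begin{lemma}\label{exact}
Let $T$ be $\rho$-analytic and $F$ weakly $\rho$-analytic. On retractive spaces over $B$, the functors $d_BT$, $d_BF$ and $D_BF$ are exact: they are reduced and preserve pushouts.
\end{lemma}

\begin{proof}
They are clearly reduced. Consider a pushout square of retractive spaces. After applying $\Sigma_B^m$ its maps are $(m-1)$-connected, so it is admissible for large $m$. Its image under $T$ then has a $(2m-c)$-connective total fiber, with $c$ independent of $m$. Looping $m$ times and passing to the colimit proves the claim for $d_BT$, and hence for $d_BF$.

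After smashing with $S^{nV}$ instead, the maps are $(n|G/K|-1)$-connected on $K$-fixed points. By Definition \ref{weak}, the total fiber of the image under $\Phi^HF$ is $(2n|G/H|-c)$-connective. The functor $\Omega^{nV}$ lowers this by $n|G/H|$, and the result still tends to infinity.
\end{proof}

\section{Functors with trivial differential}

We begin with the counterexamples. We then show, for any family $\cF$, that an analytic functor depends only on the fixed points of the groups in $\cF$ precisely when its ordinary differential does. Theorems A and B follow once $D_BF$ is expressed in terms of $d_BF$.

\subsection{Norms}

\begin{prop}\label{norm}
Let $K$ be a proper subgroup of $G$, and let
\[N_K(X)=\Sigma^\infty\big(\wt E\cP\wedge|X|^{\wedge G/K}\big).\]
This is a reduced homotopy functor. It is $G$-$\rho$-analytic for every $\rho$, it is relatively additive, it preserves connectivity, and $D_BN_K(W)$ is $G$-contractible for all $B$ and $W$. For no $m$ does $N_K$ send the split surjection $S^m\to*$ to a $G$-equivalence.
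\end{prop}

\begin{proof}
The same formula defines an enriched functor on pointed simplicial sets, where $G$ acts on $\wt E\cP$ and permutes the smash factors, and $N_K$ is its diagonal extension. The fixed points of $X^{\wedge G/K}$ under any subgroup are a smash product of fixed point spaces of $X$. So $N_K$ is a homotopy functor.

The values of $N_K$ are contractible at all proper subgroups. Every condition is therefore vacuous there, and at $G$ it is a condition on
\[\Phi^GN_K(X)\simeq\Sigma^\infty X^K.\]
This functor is reduced, preserves connectivity, and is non-trivial on every $S^m$. It preserves pushouts, so it sends strongly cocartesian cubes of dimension at least two to cartesian cubes.

For a retractive space $p\colon W\to B$ put $Q=\Sigma^\infty(W^K/B^K)$, which is $(\conn p^K)$-connective. On geometric $G$-fixed points the map \eqref{wirth} is the projection $\bigvee_{J^K}Q\to\bigvee_{J^G}Q$. Its fiber is a wedge of copies of $Q$. Since $K$ is proper, the additivity estimate holds for all $B$ and $W$, with $v_B=0$. Finally
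\[\Phi^GD_BN_K(W)\simeq\hocolim_n\Omega^n\big(S^{n|G/K|}\wedge Q\big),\]
which is contractible because $|G/K|\geq2$.
\end{proof}

\begin{rem}\label{error}
The proof of \cite[Theorem B]{Dotto} rests on the estimate \cite[2.2.8]{Dotto} for the map from a functor to its $G$-differential. Its derivation, in the proof of \cite[2.2.7]{Dotto}, treats $S^{n|G/K|}/S^{n|G/H|}$ as $(n|G/K|-1)$-connected for $K\lneq H$. This space is equivalent to $S^{n|G/K|}\vee S^{n|G/H|+1}$, so it is only $n|G/H|$-connected. The results of \cite{Dotto} quoted in Section \ref{real} do not use this estimate.
\end{rem}

\begin{rem}
The hypothesis in \cite[Theorem B]{Dotto} is stated as the vanishing of $D_BF(B\vee S^0)$ for all $B$. This only involves the base component, and it is too weak even for $G=1$. If $X_0$ is the base component of $X$, the $0$-analytic functor $\Sigma^\infty(X/X_0)$ satisfies it, but does not invert $S^2_+\to S^0$. We therefore always ask that $D_BF$ vanish on all retractive spaces, as it does in Proposition \ref{norm}.
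\end{rem}

\subsection{Integration relative to a family of subgroups}

In this section $\cF$ is a family and $T$ is $\rho$-analytic with constant $q$.

\begin{defn}
The functor $T$ is \emph{$\cF$-determined} if $\hocolim_nT(X_n)\to T(B)$ is an equivalence for every sequence $X_0\to X_1\to\dots\to B$ such that the maps $f_n\colon X_n\to B$ are admissible and $|f_n|_\cF\to\infty$.
\end{defn}

Constant sequences show that an $\cF$-determined functor inverts the admissible maps which are equivalences on $K$-fixed points for all $K\in\cF$. For $\cF=\emptyset$ it inverts all admissible maps.

\begin{theorem}\label{family}
The functor $T$ is $\cF$-determined if and only if
\begin{equation}\label{van}
\hocolim_jd_BT(\wt E^j\wedge_BW)\simeq*\qquad\text{for all $B$ and all retractive $W$.}
\end{equation}
\end{theorem}

By Lemma \ref{exact}, condition \eqref{van} can be rewritten as
\begin{equation}\label{van2}
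\hocolim_jd_BT(E^j_+\wedge_BW)\xrightarrow{\ \simeq\ }d_BT(W).
\end{equation}
The main step of the proof is that, under this condition, the subgroups outside $\cF$ drop out of the estimates defining analyticity.

\begin{prop}\label{bootstrap}
Assume \eqref{van}.
\begin{enumerate}[label=\arabic*)]
\item For every admissible cube $\chi$ of dimension at least two, with initial maps $e_i$, the spectrum $\tfib T(\chi)$ is $(q+\sum_i|e_i|_\cF)$-connective.
\item For every admissible map $f\colon Y\to B$, the fiber of $\wt T_B(Y)\to d_BT(Y)$ is $(q+2|f|_\cF)$-connective.
\end{enumerate}
\end{prop}

\begin{proof}
Write $t(\chi)=\tfib T(\chi)$. Let $\chi$ be an admissible $(n+1)$-cube, $n\geq0$, with initial maps $e_0\colon Y\to B$ and $e_1,\dots,e_n$. For $S\subset\{1,\dots,n\}$ put $B_S=\chi(S\cup\{0\})$, and regard $\chi$ as the map of $n$-cubes $\chi(S)\to B_S$.

For a retractive space $W$ over $B$, let $\chi_W$ be the $(n+1)$-cube $W\cup_BB_S\to B_S$. It is strongly cocartesian. Its initial maps are the projection of $W$ and cobase changes of $e_1,\dots,e_n$. The functor $W\mapsto W\cup_BB_S$ commutes with fiberwise smash products, so we can define
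\[\delta(W)=\tfib_S\,d_{B_S}T(W\cup_BB_S)\simeq\hocolim_m\Omega^mt(\chi_{\Sigma^m_BW}).\]
Condition \eqref{van2} at each $B_S$ gives
\begin{equation}\label{delta}
\delta(W)\simeq\hocolim_j\delta(E^j_+\wedge_BW).
\end{equation}

Put $\chi^0=\chi$, and $\chi^m=\chi_{\Sigma_B^mY}$ for $m\geq1$. Then $\chi^{m+1}(S)=\Sigma_{B_S}\chi^m(S)$, so there is a sequence
\[t(\chi)\to\Omega t(\chi^1)\to\Omega^2t(\chi^2)\to\cdots\]
with homotopy colimit $\Omega\delta(\Sigma_BY)$. The squares defining the suspensions $\Sigma_{B_S}\chi^m(S)$ form an admissible $(n+2)$-cube $Z^m$, whose initial maps are those of $\chi^m$ with the zeroth one repeated. The fiber of $t(\chi^m)\to\Omega t(\chi^{m+1})$ is $t(Z^m)$. Hence:
\begin{itemize}
\item[$(*)$] if all the spectra $\Omega^mt(Z^m)$ are $c$-connective, then so is the fiber of $t(\chi)\to\Omega\delta(\Sigma_BY)$.
\end{itemize}

We now prove the following statement by induction on $s\geq0$.
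\begin{quote}
$\mathcal I(s)$: for every admissible cube $\chi$ of dimension at least two, $t(\chi)$ is $c_s(\chi)$-connective, where
\[c_s(\chi)=q+\min\Big\{s+\sum_i|e_i|,\ \sum_i|e_i|_\cF\Big\}.\]
\end{quote}
The statement $\mathcal I(0)$ is analyticity, and letting $s$ tend to infinity gives part 1).

Assume $\mathcal I(s)$, and let $\chi$ be an admissible $(n+1)$-cube with $n\geq1$. If $|e_i|_\cF=|e_i|$ for all $i$, then $c_{s+1}(\chi)=c_s(\chi)$ and there is nothing to prove. Otherwise we reorder the initial maps so that
\begin{equation}\label{gap}
|e_0|_\cF\geq|e_0|+1.
\end{equation}
By (C1) and (C2), the two sums occurring in $c_s(Z^m)$ exceed those for $\chi$ by at least $|e_0|+2m\geq1+2m$. By $\mathcal I(s)$, the spectrum $\Omega^mt(Z^m)$ is therefore $c_{s+1}(\chi)$-connective. In view of $(*)$, it remains to prove the same for $\Omega\delta(\Sigma_BY)$.

Let $W$ be any retractive space over $B$. For large $m$ the cube $\chi_{\Sigma^m_BW}$ is admissible. Applying $\mathcal I(s)$ to it and looping $m$ times shows that $\delta(W)$ is connective of degree
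\[q+\min\Big\{s+|W|+\sum_{i\geq1}|e_i|,\ \ |W|_\cF+\sum_{i\geq1}|e_i|_\cF\Big\}.\]
Apply this to the spaces $E^j_+\wedge_BW$. By \eqref{key} and \eqref{delta}, the bound for $\delta(W)$ remains valid with $|W|$ replaced by $|W|_\cF$. Now take $W=\Sigma_BY$, for which $|W|_\cF\geq|e_0|_\cF+1$. We find that $\Omega\delta(\Sigma_BY)$ is connective of degree
\[q+\min\Big\{s+|e_0|_\cF+\sum_{i\geq1}|e_i|,\ \ \sum_{i\geq0}|e_i|_\cF\Big\}.\]
By \eqref{gap} this is at least $c_{s+1}(\chi)$, which proves $\mathcal I(s+1)$.

For part 2) take $n=0$ and $e_0=f$. The map in $(*)$ is then $\wt T_B(Y)\to d_BT(Y)$. The cubes $Z^m$ are squares, and by part 1) the spectrum $\Omega^mt(Z^m)$ is $(q+2|f|_\cF+m)$-connective.
\end{proof}

\begin{proof}[Proof of \ref{family}]
Assume \eqref{van}, and let $f_n\colon X_n\to B$ be a sequence of admissible maps with $|f_n|_\cF\to\infty$. By Proposition \ref{bootstrap} and \eqref{van2},
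\begin{align*}
\hocolim_n\wt T_B(X_n)&\simeq\hocolim_nd_BT(X_n)\\
&\simeq\Omega\hocolim_j\hocolim_nd_BT(E^j_+\wedge_B\Sigma_BX_n).
\end{align*}
Fix $j$ and put $W_n=E^j_+\wedge_B\Sigma_BX_n$. By \eqref{key}, the connectivity of $W_n\to B$ tends to infinity on \emph{every} fixed point space. Each $W_n$ is finite dimensional. So, by obstruction theory, $W_n\to W_{n'}$ is null-homotopic as a map of retractive $G$-spaces once $n'$ is large. The inner colimit is therefore contractible, and $T$ is $\cF$-determined.

Conversely let $T$ be $\cF$-determined, and let $m\geq\max\rho+1$. The projections $\Sigma_B^m(\wt E^j\wedge_BW)\to B$ are admissible. By (C3), their connectivity on $K$-fixed points tends to infinity with $j$ for $K\in\cF$. Hence $\hocolim_j\wt T_B(\Sigma^m_B(\wt E^j\wedge_BW))$ is contractible. Looping $m$ times and taking the colimit over $m$ gives \eqref{van}.
\end{proof}

\subsection{Geometric fixed points of the $G$-differential}\label{geom}

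Fix $H\leq G$. In this section $E^j$ and $\wt E^j$ are formed for the family $\cF_H$ of subgroups conjugate to a proper subgroup of $H$.

\begin{prop}\label{formula}
Let $F$ be weakly $\rho$-analytic. For every retractive $G$-space $W$ over $B$,
\[\Phi^HD_BF(W)\simeq\hocolim_jd_B(\Phi^HF)(\wt E^j\wedge_BW).\]
\end{prop}

\begin{proof}
Write $\Lambda=d_B(\Phi^HF)$ and $v=|G/H|$, and omit $B$ from the smash products. The functor $\Lambda$ is defined, reduced and homotopy invariant on retractive $H$-spaces over $B$. It is exact on retractive $G$-spaces.

Since $D_BF$ is exact, $D_BF(W)\simeq\hocolim_m\Omega^mD_BF(\Sigma_B^mW)$. Applying $\Phi^H$ and interchanging the two colimits gives
\begin{equation}\label{tel}
\Phi^HD_BF(W)\simeq\hocolim_n\Omega^{nv}\Lambda(S^{nV}\wedge W).
\end{equation}
Let $\iota\colon S^v=(S^V)^H\to S^V$ be the inclusion. It is an $H$-map, and it is an isomorphism on $H$-fixed points. Assembly maps are natural for $H$-maps. So the transition map of \eqref{tel} out of the term $Z=S^{nV}\wedge W$ is adjoint to
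\begin{equation}\label{trans}
\Sigma^v\Lambda(Z)\xrightarrow{\ \simeq\ }\Lambda(S^v\wedge Z)\xrightarrow{\ \Lambda(\iota\wedge Z)\ }\Lambda(S^V\wedge Z).
\end{equation}
The first map is an equivalence by exactness, where $G$ acts trivially on $S^v$.

Let $K\in\cF_H$. The isotropy groups of the $H$-set $G/K$ are proper subgroups $L$ of $H$. For such an $L$ the map $\iota$ is $L$-equivariantly null, because $V^L$ is strictly larger than $V^H$. Hence $\iota\wedge G/K_+$ is $H$-equivariantly null, and \eqref{tel} shows that $\Phi^HD_BF(G/K_+\wedge W)$ is contractible. The space $E^j$ has finitely many cells, all with isotropy in $\cF_H$. By exactness $\Phi^HD_BF(E^j_+\wedge W)$ is contractible, and so
\begin{align*}
\Phi^HD_BF(W)&\simeq\hocolim_j\Phi^HD_BF(\wt E^j\wedge W)\\
&\simeq\hocolim_n\Omega^{nv}\hocolim_j\Lambda(S^{nV}\wedge\wt E^j\wedge W).
\end{align*}

The space $\wt E\cF_H$ has contractible $L$-fixed points for $L\lneq H$. Therefore $\iota\wedge\wt E\cF_H$ is an $H$-homotopy equivalence. Each $\wt E^j$ is finite, so a homotopy inverse and the homotopies carry the $j$-th stage into some later stage. It follows that $\iota$ induces an equivalence
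\[\hocolim_j\Lambda(S^v\wedge\wt E^j\wedge Z)\longrightarrow\hocolim_j\Lambda(S^V\wedge\wt E^j\wedge Z)\]
for every $Z$. By \eqref{trans}, all the transition maps in the last colimit over $n$ are equivalences. This colimit is then equivalent to its term $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{formula}, condition 1) is \eqref{van} for $T=\Phi^HF$ and $\cF=\cF_H$. Condition 2) says that $\Phi^HF$ is $\cF_H$-determined. They are equivalent by Theorem \ref{family}. For the last assertion, apply 2) to the constant sequence at $f$, for each subgroup of $H$ in turn. For the trivial subgroup the condition on proper subgroups is empty.
\end{proof}

The next corollary makes the analogy with functions of $x^p$ explicit. Its second part replaces \cite[2.3.4]{Dotto}.

\begin{cor}\label{factor}
Let $F$ be weakly $\rho$-analytic, with vanishing $G$-differentials.
\begin{enumerate}[label=\arabic*)]
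\item If $X^L$ is $(\rho(L)+1)$-connected for all $L\notin\cF_H$, then
\[\Phi^HF(X)\simeq\hocolim_j\Phi^HF(E^j_+\wedge X).\]
\item Suppose that $F$ is reduced and preserves connectivity. There is a constant $c$ such that $\Phi^HF(X)$ is $(\min_{K\lneq H}\conn X^K-c)$-connective whenever $X\to*$ is admissible.
\end{enumerate}
\end{cor}

\begin{proof}
The map $E^j_+\wedge X\to X$ is $(j-1)$-connected on $K$-fixed points for $K\in\cF_H$, and it is $*\to X^L$ for the other subgroups. It is thus admissible for large $j$, and 1) follows from Theorem A.

For 2) let $T=\Phi^HF$. As $F$ preserves connectivity, there is a $c'$ such that $d_*T(W)$ is $(|W|-c')$-connective for all $W$. By \eqref{key} and \eqref{van2}, the spectrum $d_*T(X)$ is $(|X|_{\cF_H}-c')$-connective. Now apply Proposition \ref{bootstrap}.
\end{proof}

\begin{rem}
For $H=G$, the functors $N_K$ show that the bound in Corollary \ref{factor} is optimal up to the constant.

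The sequences in Theorem A cannot be replaced by single maps. For $G=\Z/p$, consider the functor $\wt E\cP\wedge H\mathbb F_p\wedge X$, where $H\mathbb F_p$ is inflated from the trivial group. Its geometric fixed points are $H\mathbb F_p\wedge X^G$. By Smith theory it inverts every underlying equivalence of finite $G$-spaces, but it is its own $G$-differential at the point.
\end{rem}

\subsection{Locally constant functors}\label{constant}

Let $B\sqcup_bG/K$ be the retractive space $B\sqcup G/K$ whose extra orbit is mapped to that of $b\in B^K$. Its $m$-fold fiberwise suspension is $B\cup_{G/K}(G/K\times S^m)$. Hence $\partial_KF(B,b)=d_BF(B\sqcup_bG/K)$.

\begin{proof}[Proof of Theorem B]
Assume 1). For large $m$ and $n$, the projections of $\Sigma_B^mW$, $J_+\wedge_B\Sigma^m_BW$ and $S^{nV}\wedge_BW$ are admissible. So $\wt F_B$ vanishes on these spaces, which gives 3).

Assume 3). Looping $m$ times and taking the colimit over $m$ shows that
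\[d_BF(J_+\wedge_BW)\longrightarrow\prod_Jd_BF(W)\]
is a $G$-equivalence. Fix $H$ and take $J=G/K$ with $K\in\cF_H$. Then $J^H$ is empty, so $\Phi^Hd_BF(G/K_+\wedge_BW)$ is contractible. By exactness the same holds for $\Phi^Hd_BF(E^j_+\wedge_BW)$. Proposition \ref{formula} now gives
\[\Phi^Hd_BF(W)\simeq\hocolim_j\Phi^Hd_BF(\wt E^j\wedge_BW)\simeq\Phi^HD_BF(W)\simeq*.\]
As $H$ is arbitrary, $d_BF$ vanishes, and 2) follows.

Assume 2). A retractive space is built from $B$ by attaching finitely many cells $G/K\times D^m$ over $B$. The cofiber of such an attachment, in retractive spaces, is $B\cup_{G/K\times\partial D^m}(G/K\times D^m)$. Contracting the disc identifies it with $\Sigma^m_B(B\sqcup_bG/K)$ for a vertex $b\in B^K$. By exactness, $d_BF$ vanishes on all retractive spaces. Theorem \ref{family} for the empty family then shows that each $\Phi^HF$ inverts all admissible maps, which is 1).
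\end{proof}

\begin{cor}\label{compare}
Let $\alpha\colon F\to F'$ be a natural transformation of weakly $\rho$-analytic functors. Then $\alpha$ is an equivalence on all partial derivatives if and only if $\wt F_B(X)\to\wt F'_B(X)$ is a $G$-equivalence for every $(\rho+1)$-connected map $X\to B$.
\end{cor}

\begin{proof}
The fiber of $\alpha$ is weakly $\rho$-analytic, with function $\min(q,q')-1$. Apply Theorem B to it.
\end{proof}

\section{The $\Z/2$-differential of Real algebraic $K$-theory}\label{real}

The goal of this section is to prove Theorem C. Let $A$ and $M=A\oplus A$ be as in its statement, and put
\[T(X)=\Phi^{\Z/2}\wt{\KR}\big(A\ltimes M(X)\big).\]
We first show that $T$ sees only the underlying space of $X$. We then detect a class in its lowest homotopy group.

\subsection{Real $K$-theory with induced coefficients}

We recall the construction of Hesselholt and Madsen from \cite[\S3.1]{Dotto}. An object $s$ of $S^{2,1}_p$ is a diagram of finitely generated projective $A$-modules $s_{abc}$, for $0\leq a\leq b\leq c\leq p$. The module $s_{abc}$ is zero when two indices agree, and the sequences
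\begin{equation}\label{four}
0\to s_{abc}\to s_{abd}\to s_{acd}\to s_{bcd}\to0
\end{equation}
are exact for $a\leq b\leq c\leq d$. The dual diagram has value $(s_{p-c,p-b,p-a})^*$ at $abc$. After the duality is made strict, the objects of the $n$-fold iterate form a Real $n$-simplicial set $S^{(n)}$. For a group $C$ and a pointed simplicial set $Z$, let $C(Z)$ be the reduced Dold--Thom construction.

We use two results of \cite{Dotto}. By Theorem C there, the functor $\wt{\KR}(A\ltimes M(-))$ is $\Z/2$-$\rho$-analytic with $\rho(1)=-1$ and $\rho(\Z/2)=0$, is relatively additive, and preserves connectivity. By Theorem 3.4.1 there, it is naturally equivalent to the $\Z/2$-spectrum with $n$-th space
\[\Big|\bigvee_{s\in S^{(n)}}\hom(s,s\otimes_AM)(S^{1,1}\wedge X)\Big|.\]
Here $S^{1,1}$ is the sign circle, and $\hom$ denotes maps of diagrams. The structure maps come from the identification of $S^{2,1}_2$ of a category with the category itself, and from $S^V=\Delta^2/\partial$.

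Let $Y^{(n)}$ be the $n$-simplicial set of fixed points of the edgewise subdivision of $S^{(n)}$ in each direction. Its $(p_1,\dots,p_n)$-simplices are the self-dual objects of $S^{2,1}_{2p_1+1}\cdots S^{2,1}_{2p_n+1}$, and its face maps delete symmetric pairs of indices. It is a point when some $p_i$ is zero.

For a self-dual $s$, the involution on $\hom(s,s\otimes_AM)=\End(s)\oplus\End(s)$ exchanges the two summands. So for a pointed $\Z/2$-set $Z$, the first projection identifies the fixed points of $\hom(s,s\otimes_AM)(Z)$ with $\End(s)(Z)$. This is natural in $s$ and $Z$. Hence $T(X)$ is the spectrum with $n$-th space
\begin{equation}\label{level}
T(X)_n\simeq\Big|\bigvee_{s\in Y^{(n)}}\End(s)(S^1\wedge X)\Big|,
\end{equation}
in which the action on $X$ no longer appears.

\begin{lemma}\label{zero}
The spectrum $\Phi^{\Z/2}D_B\wt{\KR}(A\ltimes M(-))(W)$ is contractible for all $B$ and $W$.
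\end{lemma}

\begin{proof}
Let $f$ be a map whose underlying map is $k$-connected. In each multi-degree, the map induced on the wedges in \eqref{level} has a $(k+1)$-connected cofiber, and this cofiber is a point when some $p_i$ is zero. Its realization is thus $(n+k+1)$-connected, and $T(f)$ is $(k+1)$-connected. The underlying map of $S^{nV}\wedge_BW\to B$ is $2n$-connected. So $\Omega^n\wt T_B(S^{nV}\wedge_BW)$ is $(n+1)$-connective, and the colimit over $n$ vanishes.
\end{proof}

For $n\geq1$, define
\[\Gamma_n=\Big(\bigoplus_{s\in Y^{(n)}_{1,\dots,1}}\End(s)\Big)\Big/\sim,\]
where we divide by the images of $d_0-d_1+d_2$ in each of the $n$ directions. Let $s_n\in Y^{(n)}_{1,\dots,1}$ be the diagram with value $A$ at the vertices in $\{013,023\}^n$, identity maps between these, and zero elsewhere. It is self-dual by the multiplication form of $A$. Let $x_n\in\Gamma_n$ be the class of its identity endomorphism.

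\begin{lemma}\label{bottom}
For $k\geq0$ we have $\pi_{k+1}T(S^k)\cong\operatorname{colim}_n\Gamma_n$, and the transition maps send $x_n$ to $\pm x_{n+1}$.
\end{lemma}

\begin{proof}
For $X=S^k$ the wedge summands in \eqref{level} are Eilenberg--Mac\,Lane spaces $K(\End(s),k+1)$. The realization is $(n+k)$-connected. In the homology spectral sequence of its skeletal filtration, the only contribution in degree $n+k+1$ comes from $H_{k+1}$ in multi-degree $(1,\dots,1)$. The only differential that affects it is the first, with cokernel $\Gamma_n$. The Hurewicz theorem gives $\pi_{n+k+1}T(S^k)_n\cong\Gamma_n$.

The fixed circle of $\Delta^2/\partial$ is the edge of the subdivision given by the $3$-simplex $(0,1,1,2)$. So the structure map sends a diagram $s$ with an endomorphism to the sequence $0\to0\to s=s\to0\to0$ with the induced endomorphism. It sends $s_n$ to $s_{n+1}$.
\end{proof}

\subsection{A Wu class invariant}

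Let $U$ be a finite dimensional $\Ft$-vector space with a possibly degenerate symmetric bilinear form $\beta$. Let $f$ be an endomorphism of $U$ that preserves the radical. The function $x\mapsto\beta(x,x)$ is linear and vanishes on the radical. So there is a \emph{Wu vector} $u$, unique modulo the radical, with $\beta(x,x)=\beta(x,u)$ for all $x$. Define
\[\tau(U,f)=\beta(u,fu)\in\Ft.\]
This is well defined and additive in $f$. It is invariant under surjections that preserve the forms and commute with the endomorphisms, since these send Wu vectors to Wu vectors.

\begin{lemma}\label{additive}
Let $P\subset U$ be a subspace such that $f$ preserves both $P$ and $P^\perp$. Then $\tau(U,f)=\tau(P,f)+\tau(P^\perp,f)$.
\end{lemma}

\begin{proof}
The radical of $P$ is $P\cap P^\perp$. The radical of $P^\perp$ is the sum of $P\cap P^\perp$ and the radical of $U$. Both are preserved by $f$, so the terms are defined.

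Choose Wu vectors $u$ of $U$ and $u'$ of $P$. Then $u''=u-u'$ lies in $P^\perp$. For $x\in P^\perp$ we have $\beta(x,x)=\beta(x,u)=\beta(x,u'')$, so $u''$ is a Wu vector of $P^\perp$. The cross terms $\beta(u',fu'')$ and $\beta(u'',fu')$ vanish because $f$ preserves $P^\perp$ and $P$.
\end{proof}

\begin{prop}\label{nonzero}
The class $x_n\in\Gamma_n$ is non-zero for every $n\geq1$.
\end{prop}

\begin{proof}
Base change along $A\to\Ft$ preserves the split exact sequences \eqref{four}, the duality and the class $x_n$. So we may assume that $A=\Ft$.

For $s\in Y^{(n)}_{1,\dots,1}$ let $U_s$ be the value of $s$ at $(013,\dots,013)$. The map to the vertex $(023,\dots,023)$, whose value is $U_s^*$, is a symmetric form on $U_s$. Its radical is the kernel of a map in the diagram, so it is preserved by every $f\in\End(s)$. Put $\tau_n(s,f)=\tau(U_s,f)$. This is additive in $f$, and $\tau_n(s_n,\mathrm{id})=1$. It remains to check that $\tau_n$ respects the relations of $\Gamma_n$.

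Let $s$ be a simplex of degree $2$ in one direction and $1$ in the others, and let $f\in\End(s)$. In each of the other directions, replace the exact sequence \eqref{four} by the image of its middle map. This operation commutes with the duality. It is exact, because a short exact sequence of acyclic complexes induces short exact sequences on boundaries. It replaces the space $U$ of each face of $s$ by a quotient to which the form descends, so it does not change $\tau$. We are reduced to a self-dual object $s$ of $S^{2,1}_5$.

The face $d_1$ of $s$ has the indices $0235$, and the other two faces have the indices $0145$ and $1234$. We must therefore show that
\begin{equation}\label{rel}
\tau(s_{025},f)=\tau(s_{015},f)+\tau(s_{124},f),
\end{equation}
where the forms are given by the maps to $s_{035}$, $s_{045}$ and $s_{134}$ respectively.

Let $P$ and $Q$ be the images of $s_{015}$ and $s_{024}$ in $s_{025}$. Both are preserved by $f$. The space $P^\perp$ is the kernel of $s_{025}\to s_{015}^*=s_{045}$. By \eqref{four} for the indices $0245$, this kernel is $Q$. Lemma \ref{additive} gives
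\[\tau(s_{025},f)=\tau(P,f)+\tau(Q,f).\]
The surjection $s_{015}\to P$ preserves the forms, so $\tau(P,f)=\tau(s_{015},f)$. Give $s_{024}$ the form $s_{024}\to s_{024}^*=s_{135}$. This map factors through $s_{025}\to s_{035}$, and also through $s_{124}\to s_{134}$. Hence the maps $s_{024}\to Q$ and $s_{024}\to s_{124}$ both preserve the forms. The first is onto by definition, and the second by \eqref{four} for the indices $0124$. Thus $\tau(Q,f)=\tau(s_{124},f)$, which proves \eqref{rel}.
\end{proof}

\begin{proof}[Proof of Theorem C]
The functor $F=\wt E\Z/2\wedge\wt{\KR}(A\ltimes M(-))$ has contractible underlying spectra, and its fixed points are $T$. Smashing with $\wt E\Z/2$ is exact and commutes with indexed products. The connectivity of the result is at least the minimum of the underlying and the fixed point connectivities.

In the estimates on cubes, the bound required at $\Z/2$ is at most the bound at the trivial group. In the estimates for additivity and connectivity the same is true up to a constant. So $F$ inherits analyticity, relative additivity and preservation of connectivity from \cite[Theorem C]{Dotto}. Its differentials vanish by Lemma \ref{zero}. Finally $\pi_{k+1}^{\Z/2}F(S^k)=\pi_{k+1}T(S^k)$ is non-zero by Lemma \ref{bottom} and Proposition \ref{nonzero}.
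\end{proof}

\begin{rem}
Give the bimodule $A$ the trivial involution, so that $A(\Z/2_+\wedge S^k)=M(S^k)$. The isomorphisms of Lemma \ref{bottom} commute with suspension in $k$. Therefore the partial derivative of $\wt{\KR}(A\ltimes A(-))$ at the point, in the direction of the free orbit, has geometric fixed points with non-zero $\pi_1$. By the proof of Proposition \ref{formula}, the geometric fixed points of the $\Z/2$-differential vanish in that direction. We have only shown that this additional derivative is non-zero, and we do not determine its homotopy type.
\end{rem}

\end{document}
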